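\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{examples}{Examples}
\theoremstyle{remark}
\newtheorem*{threeremarks}{Three remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\BH}{\mathrm{BH}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Black hole entropy for the indices of quiver gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holography predicts that the superconformal index of a quiver gauge theory of rank $N$ accounts, at charges of order $N^2$, for the Bekenstein--Hawking entropy of a black hole in $\mathrm{AdS}_5$. We prove this for the Klebanov--Witten theory and all black holes above a fixed size, with an error independent of $N$. More generally, we prove that the Cardy formula on the second sheet holds uniformly in the rank for all vector-like quivers with $R$-charges less than $1$, and for infinite families of chiral quivers.
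\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A \emph{quiver gauge theory} is given by a finite connected directed graph, a positive integer $d_a$ for each vertex $a$, and an \emph{$R$-charge} $R_f\in(0,2)$ for each arrow $f$. Loops and multiple arrows are allowed. At each vertex $a$ one imposes the anomaly conditions
\begin{equation}\label{anomaly}
\sum_{f:a\to b}d_b=\sum_{f:b\to a}d_b,\qquad
\sum_{f:a\to b}(1-R_f)d_b+\sum_{f:b\to a}(1-R_f)d_b=2d_a.
\end{equation}
For $N\geq2$ the gauge group is $\prod_a SU(N_a)$, where $N_a:=d_aN$.

The supersymmetric states of the theory are counted by its \emph{superconformal index} \cite{KMMR,Rom}, which is an elliptic hypergeometric integral \cite{DO}. Let $\e(z):=e^{2\pi iz}$ and $q:=\e(\tau)$, where $\im\tau>0$, and put
\[
\Gamma(z):=\prod_{j\geq0}\left(\frac{1-q^{j+2}\e(-z)}{1-q^j\e(z)}\right)^{j+1},\qquad
\theta(z):=\prod_{j\geq0}(1-q^j\e(z))(1-q^{j+1}\e(-z)).
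\]
For points $u^a_1,\dots,u^a_{N_a}$ of $\T:=\R/\Z$, let
\[
Z(u):=\prod_a\prod_{i\neq j}\theta(u_i^a-u_j^a)\prod_{f:a\to b}\prod_{i,j}\Gamma\big(R_f(\tau-\tfrac12)+u_i^a-u_j^b\big).
\]
The index on the ``second sheet'', with equal angular potentials, is
\begin{equation}\label{index}
\I_N(\tau):=\prod_a\frac{(q;q)_\infty^{2N_a-2}}{N_a!}\int Z(u)\,du,
\end{equation}
where $du$ is the Haar probability measure on the torus defined by $\sum_iu_i^a=0$ for all $a$.

The basic example is the conifold theory of Klebanov and Witten \cite{KW}. It has two vertices with $d_a=1$, two arrows in each direction, and $R_f=\frac12$. Its index is a power series with integer coefficients,
\[
\I_N(\tau)=:\sum_{n\geq0}\Omega_N(n)t^n,\qquad t:=\e(\tfrac\tau2-\tfrac14).
\]
The theory is believed to be dual to string theory on $\mathrm{AdS}_5\times T^{1,1}$, which contains the black holes of Gutowski and Reall \cite{GR}. These depend on a size parameter $\nu>0$. Their charge and Bekenstein--Hawking entropy are
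\begin{equation}\label{BH}
n=\frac{27}{8}N^2\nu(1+\nu)^2,\qquad S_{\BH}=\frac{27\pi}{16}N^2\nu^{3/2}\sqrt{1+\tfrac34\nu}.
\end{equation}
The duality therefore makes the following prediction (see \cite{KMMR,CCMM2,CCMM3}).

\begin{conjecture}
For a large black hole of fixed size $\nu$, we have $\log|\Omega_N(n)|\sim S_{\BH}$ as $N\to\infty$, apart from oscillations in $n$.
\end{conjecture}

The physical derivations of such statements began with maximally supersymmetric Yang--Mills theory \cite{HHZ,CCMM1,CKKN,BM}. For quivers they take two forms. In the first, one lets $N\to\infty$ and isolates a solution of the Bethe equations \cite{LNS,BCSZZ}, or a complex saddle point \cite{CCMM3}, whose contribution gives $S_{\BH}$. These arguments do not bound the remaining contributions.

In the second, one fixes $N$ and lets $\tau\to0$. Put
\[
\Tr R^k:=\sum_a(N_a^2-1)+\sum_{f:a\to b}N_aN_b(R_f-1)^k
\]
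and
\begin{equation}\label{FN}
F_N(\tau):=\frac{\pi i}{24\tau^2}\Big((1-2\tau)^3\Tr R^3-(1-2\tau)(1+2\tau^2)\Tr R\Big).
\end{equation}
The \emph{Cardy formula}, in the form proposed by Cassani and Komargodski (see (1.8) of \cite{CK}), says that $\I_N(\tau)$ is asymptotic to $e^{F_N(\tau)}$ times the order of the subgroup of the center that acts trivially. Its singular terms were found in \cite{KKS,CCMM2}. Gonz\'alez Lezcano, Hong, Liu and Pando Zayas \cite{GHLP} and Arabi Ardehali and Murthy \cite{AM} computed the contribution of a neighborhood of $u=0$ to all orders. These expansions come with no control of the error as $N$ grows. The conjecture concerns $\tau\asymp1/\nu$ fixed and $N\to\infty$, so they do not reach it.

We prove the conjecture in the following strong form.

\begin{theorem}\label{Thm1}
There are absolute constants $\nu_0$ and $C$ such that, for all $N\geq2$ and $\nu\geq\nu_0$, with $n$ and $S_{\BH}$ as in \eqref{BH},
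\[
\Big|\log\max_{n\leq n'\leq n+7\nu}|\Omega_N(n')|-S_{\BH}\Big|\leq C\nu .
\]
\end{theorem}

The maximum accounts for the oscillation of $\Omega_N(n)$, which is described by \eqref{coeff} below. Theorem~\ref{Thm1} rests on the fact that the Cardy formula is uniform in $N$, and we prove this for two large classes of theories.

We call a theory \emph{vector-like} if its arrows other than loops can be matched in pairs $a\to b$, $b\to a$ of equal $R$-charge. A \emph{polygon} is a closed directed walk along $m$ distinct arrows, each of $R$-charge $2/m$, where $3\leq m\leq6$. We call a theory \emph{polygonal} if the function $(f:a\to b)\mapsto d_ad_b$ is a positive linear combination of indicator functions of polygons. We fix $\vartheta_0>0$ and consider the sector
\begin{equation}\label{sector}
\vartheta_0\leq\arg\tau\leq\tfrac\pi2-\vartheta_0 .
\end{equation}

\begin{theorem}\label{Thm2}
Suppose that a theory is vector-like with all $R_f<1$, or that it is polygonal. As $\tau\to0$ in \eqref{sector}, we have, uniformly for all $N\geq2$,
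\[
\I_N(\tau)=(1+o(1))\,N\gcd_a(d_a)\,e^{F_N(\tau)}.
\]
\end{theorem}

In particular, for each fixed small $\tau$ in \eqref{sector}, the limit of $N^{-2}\log|\I_N(\tau)|$ exists and equals that of $N^{-2}\re F_N(\tau)$. For holographic theories this is the value given by the black hole action \cite{CCMM1}.

Both theorems follow from one asymptotic formula. Let $B$ be the function on $\T$ with $B(x)=x(x-\frac12)(x-1)$ for $0\leq x\leq1$, and let $\|x\|$ be the distance from $x$ to $\Z$. We call a theory \emph{stable} if there is $c_0>0$ such that, for all probability measures $\mu_a$ on $\T$,
\begin{multline}\label{stable}
\sum_{f:a\to b}d_ad_b\iint\Big(B\big(\tfrac{R_f}2\big)-B\big(\tfrac{R_f}2-u+v\big)\Big)d\mu_a(u)\,d\mu_b(v)\\
\geq c_0\sum_{a,b}\iint\|u-v\|^2d\mu_a(u)\,d\mu_b(v).
\end{multline}
Given $w=(w_a)$ with $w_a\in\T$, define $\I_N(\tau;w)$ by \eqref{index} with the constraints $\sum_iu_i^a=w_a$. This is the index twisted by a baryonic symmetry. Let $\chi(w)$ be the number of $\gamma\in\T$ with $d_a\gamma=w_a$ for all $a$.

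\begin{theorem}\label{Uniform}
Fix a stable theory and a twist $w$. As $\tau\to0$ in \eqref{sector}, we have, uniformly for all $N\geq2$,
\[
\I_N(\tau;w)=\big(\chi(w)+o(1)\big)\,N\,e^{F_N(\tau)}.
\]
\end{theorem}

\begin{threeremarks}\ \newline
(1) Near $u=0$, the integrand is that of the Chern--Simons matrix model times about $N^2$ factors $1+O(e^{-c/|\tau|})$. For fixed $\tau$ these factors cannot be dropped. Nor can we take absolute values, since the integral oscillates. The same difficulty arises when even one variable lies far from the others. Most of the proof is devoted to these two points.

\smallskip\noindent
(2) We treat loops as full matrices. Removing the trace of a loop divides the index by $\Gamma(R_f(\tau-\frac12))$. By Lemma~\ref{local}, the theorems then hold with $N_a^2-1$ in place of $N_a^2$ for that arrow in $\Tr R^k$.

\smallskip\noindent
(3) We prove nothing about small black holes or unequal angular potentials. Moreover, not every holographic quiver is stable. For instance, the $Y^{2,1}$ theory violates the necessary condition \eqref{flow}, and our argument does not apply to it.
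\end{threeremarks}

\begin{examples}
The vector-like case of Theorem~\ref{Thm2} includes the conifold and the affine $ADE$ quivers, with loops ($R_f=\frac23$) or without them ($R_f=\frac12$). It also includes the suspended pinch point, whose $R$-charges are irrational. The polygonal case includes the toric orbifolds of $\mathbb C^3$ and of the conifold, among them the chiral families $Y^{p,p}$ and $Y^{p,0}$. Another example is the third del Pezzo theory, with vertex set $\Z/6\Z$, arrows $a\to a+1$ of charge $\frac13$, and arrows $a\to a+2$ of charge $\frac23$.
\end{examples}

Section~\ref{Asymptotics} contains the proof of Theorem~\ref{Uniform}. As in the circle method, we divide the domain of integration into a major and a minor region. On the major region we preserve the cancellation by writing everything in terms of determinants, for which Hadamard's inequality is sharp. In Section~\ref{Proofs} we verify stability to obtain Theorem~\ref{Thm2}, and we use Wright's version \cite{Wright} of the circle method to obtain Theorem~\ref{Thm1}.

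\section{Uniform form of the Cardy formula}\label{Asymptotics}

Throughout this section the theory is stable, $\tau$ lies in \eqref{sector}, and $\omega:=|\tau|/\tau$. Positive constants $c,C$ depend only on the theory, $w$ and $\vartheta_0$. We take a large parameter $L$, we assume that $|\tau|$ is small in terms of $L$, and we put $\ell:=L|\tau|$.

For an arrow $f$, let $G_f(x):=\Gamma(R_f(\tau-\frac12)+\tau x)$ and
\begin{equation}\label{Pf}
P_f(x):=-\frac{\pi i}{3\tau^2}\Big(\eta^3-\frac{1+2\tau^2}4\eta\Big),\qquad \eta:=(R_f-1)(\tau-\tfrac12)+\tau x.
\end{equation}
We also allow the symbol $f=0$, with
\[
G_0(x):=\theta(\tau x)\theta(-\tau x),\qquad P_0(x):=-\frac{\pi i}3\Big(\tau+\frac1\tau\Big)-2\pi i\tau x^2.
\]
Lift the $u_i^a$ to $\R$ and put $x_i^a=u_i^a/\tau$. Then $Z$ is a product of factors $G_f(x_i^a-x_j^b)$, where $f=0$ occurs for $a=b$ and $i<j$. We refer to these factors as \emph{pairs}, and we let $P(x)$ be the sum of $P_f(x_i^a-x_j^b)$ over all pairs.

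Put $r:=\sum_a(N_a-1)$, $\tilde q:=\e(-1/\tau)$, $\CS_n:=i^{1-n}e^{5\pi i(n^2-1)/12}$, and
\[
J:=\frac{(\tilde q;\tilde q)_\infty^{2r}\,e^{-P(0)}}{\tau^r\prod_aN_a!}\int_{\sum_iu_i^a=w_a}Z(u)\,du.
\]
Dedekind's transformation law reads $(q;q)_\infty^2=(i/\tau)e^{P_0(0)/2}(\tilde q;\tilde q)^2_\infty$. Also, $P_0(0)/2+5\pi i/12$ is the value of \eqref{Pf} at $x=0$ and $R_f=2$. Together these give
\begin{equation}\label{IJ}
\I_N(\tau;w)=e^{F_N(\tau)}J\Big/\prod_a\CS_{N_a}.
\end{equation}

We locate the bulk of the points at each vertex by a truncated mean, as in robust statistics. Let $\psi$ be the odd function on $\T$ which equals $v$ on $[0,3\ell]$, equals $6\ell-v$ on $[3\ell,6\ell]$, and vanishes on $[6\ell,\frac12]$. We call $\gamma_a\in\T$ a \emph{center} of the vertex $a$ if $\sum_i\psi(u_i^a-\gamma_a)=0$ and at most $N_a/10$ of the points satisfy $\|u_i^a-\gamma_a\|>\ell$. These points are \emph{outliers}, and the others are \emph{inliers}. We denote their numbers by $m_a$ and $n_a$.

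A center is unique. Indeed, two centers share an inlier, so they are within $2\ell$ of each other. Between them, $\gamma\mapsto\sum_i\psi(u_i^a-\gamma)$ has slope at most $-0.8N_a$.

Write $u_i^a=\gamma_a+v_i^a$ with $|v_i^a|\leq\frac12$, and let $\bar\gamma_a$ be the mean of the inliers. Then $\|\bar\gamma_a-\gamma_a\|\leq3\ell m_a/n_a\leq\ell/3$. For each outlier $j$, at any vertex, put $X_j:=|v_j|/|\tau|>L$. Finally, put
\[
\Delta:=\max_{a,b}\frac{\|\bar\gamma_a-\bar\gamma_b\|}{|\tau|},\qquad H:=N\Delta^2+\sum_jX_j^2 .
\]
The \emph{major region} consists of those $u$ for which every vertex has a center and $H\leq\sqrt L\,N$. The \emph{minor region} is its complement. We write $J=J^{\rm maj}+J^{\min}$ accordingly.

\subsection{Bounds over the minor region}

\begin{proposition}\label{Minor}
We have $|J^{\min}|\leq e^{-c\sqrt L}$.
\end{proposition}

\subsubsection{Lemmata for Proposition~\ref{Minor}}
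The first lemma is a degenerate case of the modular relation of Felder and Varchenko \cite{FV}. We include a proof.

\begin{lemma}\label{local}
There is $\delta>0$ such that, for $|x|\leq\delta/|\tau|$ and every arrow $f$,
\[
G_f(x)=e^{P_f(x)+\phi_f(x)},\qquad G_0(x)=(2i\sin\pi x)^2e^{P_0(x)+2\phi_0(x)}.
\]
Here $\phi_f$ and $\phi_0$ are bounded by $1$ and have the form
\[
\sum_{k\neq0}(\alpha_k+\beta_kx)\e(kx),\qquad|\alpha_k|+|\beta_k|\leq e^{-c|k|/|\tau|}.
\]
Moreover, $\phi_0$ is even and $e^{\phi_0(0)}=(\tilde q;\tilde q)_\infty^2$.
\end{lemma}

\begin{proof}
The formula for $G_0$ is Jacobi's transformation law, with
\[
\phi_0(x)=-\sum_{k\neq0}\frac{\tilde q^{|k|}\e(kx)}{|k|(1-\tilde q^{|k|})}.
\]
For $0<\im z<2\im\tau$, expanding the product for $\Gamma$ gives
\begin{equation}\label{logGamma}
\log\Gamma(z)=\sum_{k\geq1}\frac{\e(kz)-q^{2k}\e(-kz)}{k(1-q^k)^2}=-\sum_{k\neq0}\frac{\e(k(z-\tau))}{4k\sin^2\pi k\tau}.
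\end{equation}
Take $z=R_f(\tau-\frac12)+\tau x$ with $\tau x$ real and small. Then $\eta=z-\tau+\frac12$ equals $\eta_1+\eta_2\tau$ with real $|\eta_1|<\frac12$ and $|\eta_2|<1$. Hence the function
\[
s\longmapsto-\frac{\pi\,\e(s\eta)}{4s\sin(\pi s)\sin^2(\pi\tau s)}
\]
decays exponentially on the parallelograms with vertices $(K+\frac12)(\pm1\pm1/\tau)$ as the integer $K$ grows, and its residues sum to zero. The nonzero integers contribute \eqref{logGamma}, and $s=0$ contributes $-P_f(x)$. For $k\neq0$, the residue at $k/\tau$ is
\[
-\frac{\e(k\eta/\tau)}{4\pi k\tau\sin(\pi k/\tau)}\Big(2\pi i\eta-\frac\tau k-\pi\cot\frac{\pi k}\tau\Big).
\]
This has the required form and size, because $|R_f-1|<1$ and
\[
|\e(k\eta/\tau-kx)|\leq e^{\pi|R_f-1||\im(k/\tau)|},\qquad|\sin(\pi k/\tau)|\asymp e^{\pi|\im(k/\tau)|}.
\]
For small $\delta$ the identity extends to $|x|\leq\delta/|\tau|$ by analytic continuation.
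\end{proof}

Let $\Lambda:=\frac\pi3\re(i/\tau^2)$, so that $\Lambda\asymp|\tau|^{-2}$. For real $u$, put
\[
W_f(u):=\re P_f(0)+\Lambda\Big(B\big(\tfrac{R_f}2-u\big)-B\big(\tfrac{R_f}2\big)\Big),\qquad W_0(u):=\re P_0(0).
\]
We may assume that $\delta<\|R_f/2\|$ for all arrows. For $|u|\leq\delta$, expanding \eqref{Pf} then gives
\begin{equation}\label{PW}
\re P_f(u/\tau)=W_f(u)+E_f\frac u{|\tau|}+O\Big(\frac{u^2}{|\tau|}\Big).
\end{equation}
Here $E_0=0$, while $E_f=\pi\re(i\omega)(R_f-1)^2$ for an arrow $f$.

\begin{lemma}\label{envelope}
Let $f$ be an arrow or $0$, let $u\in[-1,1]$ and $x=u/\tau$, and put
\[
\widehat G_f(u,y):=G_f(x+y)\exp\big(P_f(x)-P_f(x+y)-W_f(u)\big).
\]
(1) If $y\in\omega\R$ and $|y|\leq2L$, then $|\widehat G_f(u,y)|\leq e^{C(1+|x|)(1+|y|)}$.

\noindent
(2) There is a monic polynomial $p$ of degree at most $|x|/L$, with zeros in $|y|\leq3L$, such that $p(y)\widehat G_f(u,y)$ is holomorphic and satisfies the same bound on the disc $|y|\leq2L$.
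\end{lemma}

\begin{proof}
If $|u|\leq\delta/2$, both claims follow from Lemma~\ref{local} and \eqref{PW}, with $p=1$. Otherwise $|x|\asymp1/|\tau|$, and factors $e^{O((1+|y|)/|\tau|)}$ are acceptable. One such factor is $e^{P_f(x)-P_f(x+y)}$.

We need two estimates. First, if $\im z=O(L|\tau|)$, then
\begin{equation}\label{theta}
|\theta(z)|\leq e^{C/|\tau|},\qquad\text{and}\qquad|\theta(z)|\geq e^{-C/|\tau|}\ \text{ if }\operatorname{dist}(z,\Z+\tau\Z)\geq|\tau|/4.
\end{equation}
Indeed, $O(L)$ factors of $\theta$ have modulus at most $3$, and at least $c|\tau|$ in the second case. The product of the others lies between $\prod_{j\geq1}(1\mp|q|^j)^2$. This settles $f=0$.

Second, for real $v$ and for $R$ in a compact subset of $(0,2)$, we have
\begin{equation}\label{crude}
\log|\Gamma(R\tau-v)|=\Lambda B(v)+O(1/|\tau|).
\end{equation}
This follows from \eqref{logGamma}, since
\[
\frac{\e(k(R-1)\tau)}{\sin^2\pi k\tau}=\frac1{(\pi k\tau)^2}+O\Big(\frac1{|k\tau|}\Big),\qquad\sum_{k\neq0}\frac{\e(kv)}{k^3}=\frac{4\pi^3i}3B(v).
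\]
As $B$ is Lipschitz and $\re P_f(0)=\Lambda B(R_f/2)+O(1/|\tau|)$, this proves (1).

For (2), write the argument of $\Gamma$ as $j\tau+R\tau-v$, where $j\in\Z$, $R\in[\frac12,\frac32)$ and $v\in\R$. Then $j=O(1+|y|)$ and $v=R_f/2-u+O(|\tau y|)$. We apply $\Gamma(z+\tau)=\theta(z)\Gamma(z)$ exactly $|j|$ times. By \eqref{theta} and \eqref{crude}, $\widehat G_f$ satisfies the required bound for $|y|\leq3L$, outside disjoint discs of radius $\frac14$.

Let the zeros of $p$ be the poles of $\widehat G_f$ in $|y|\leq3L$, with multiplicity. There are $O(L^2)$ of them, so $\deg p\leq|x|/L$ and $|p(y)|\leq e^{1/|\tau|}$ for small $\tau$. The maximum principle extends the bound for $p\widehat G_f$ to those discs which meet $|y|\leq2L$.
\end{proof}

We measure the spread of a configuration by
\[
\E(u):=|\tau|^{-2}\sum_{a,b}\sum_{i,j}\|u_i^a-u_j^b\|^2 .
\]

\begin{lemma}\label{spread}
If some vertex has no center, then $\E(u)\geq cL^2N^2$. Otherwise $\E(u)\geq cNH$.
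\end{lemma}

\begin{proof}
Suppose that at least $99\%$ of the points at $a$ are within $\ell/4$ of $u_j^a$. Then $\sum_i\psi(u_i^a-\gamma)$ has opposite signs at $\gamma=u_j^a\pm\ell/2$, and a zero between them is a center. So if $a$ has no center, this fails for every $j$, and the first claim follows.

For any $v\in\T$, the average of $\|u_i^a-v\|^2$ over the inliers is at least $\frac14\|\bar\gamma_a-v\|^2$. This follows from convexity if $\|\bar\gamma_a-v\|\leq\frac14$, and from the triangle inequality otherwise. Applying it to each outlier gives $\E\geq cN\sum X_j^2$. Applying it twice to the inliers of two vertices gives $\E\geq cN^2\Delta^2$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{Minor}}
Let $W(u)$ be the sum of $W_f(u_i^a-u_j^b)$ over all pairs. Applying \eqref{stable} to the empirical measures, we get
\begin{equation}\label{W}
W(u)\leq\re P(0)-c\,\E(u).
\end{equation}
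Lemma~\ref{envelope} with $y=0$ gives $\log|G_f(u/\tau)|\leq W_f(u)+C(1+\|u\|/|\tau|)$. Therefore
\[
|Z(u)e^{-P(0)}|\leq e^{CN^2-c\E(u)}.
\]
On the minor region $\E\geq c\sqrt LN^2$, by Lemma~\ref{spread}. The $r$ differences $u_i^a-u_1^a$ with $i\geq2$ are uniformly distributed on $\T^r$, so $\int e^{-c\E/2}du\leq(C|\tau|)^r$. Hence $|J^{\min}|\leq e^{(C-c\sqrt L)N^2}$, which suffices for large $L$. \qed

\subsection{Bounds for the Chern--Simons integral}
Let $n\geq2$, let $\kappa\in[n/2,2n]$ and $\sigma\in\R$, and let $\Sigma:=\omega[-L_1,L_2]$, where $L_1,L_2\in[2L/3,4L/3]$. With $\rho_i:=\frac{n+1}2-i$, put
\[
V(y):=\prod_{i<j}2i\sin\pi(y_i-y_j)=\det\big(\e(\rho_iy_j)\big)
\]
and
\[
\langle\Psi\rangle:=\frac1{n!}\int_{y\in\Sigma^n,\ \sum y_i=\omega\sigma}V(y)^2e^{-\pi i\kappa\sum y_i^2}\,\Psi(y)\,dy_1\cdots dy_{n-1}.
\]
This is a truncation of the Chern--Simons matrix model (see \cite{Marino}), whose role in the Cardy formula was found in \cite{GHLP}. The Gaussian decays along $\omega\R$, since $\re(-i\omega^2)=-\sin(2\arg\tau)\leq-c$.

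A \emph{power sum of frequency} $k\in\Z\setminus\{0\}$ is one of $\sum_i\e(ky_i)$ and $\sum_iy_i\e(ky_i)$. A \emph{monomial of length $l$ and weight $s$} is a product of $l\geq0$ power sums whose frequencies have absolute values adding up to $s$.

\begin{proposition}\label{Gauss}
Let $\Psi$ be a monomial of length $l$ and weight $s$.

\noindent
(1) We have $|\langle\Psi\rangle|\leq C(n/\kappa)^{n/2}\,l^{l/2}e^{CLs}$.

\noindent
(2) Let $1\leq A\leq n$, and let $h$ be holomorphic on $|y|\leq2L$ with $|h(y)|\leq e^{A(1+|y|)}$. Then
\[
\Big|\Big\langle\Psi\prod_ih(y_i)\Big\rangle\Big|\leq e^{CAn}\,l^{l/2}e^{CLs}.
\]
(3) If $\kappa=n$ and $\sigma=0$, then $\langle1\rangle-\CS_n\to0$ as $L\to\infty$, uniformly in $n$ and $\omega$.
\end{proposition}

\subsubsection{Lemmata for Proposition~\ref{Gauss}}

\begin{lemma}\label{Hadamard}
Let $|g-1|\leq\frac12$, let $\alpha,\beta\in\rho+\Z^n$, and put $s:=|\alpha-\rho|_1+|\beta-\rho|_1$. Define
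\[
T:=\frac{e^{-\pi i(g^2+g^{-2})\sum\rho_i^2/\kappa}}{n!}\int\det\big(\e(g\alpha_iy_j)\big)\det\big(\e(\beta_iy_j/g)\big)\prod_ie^{-\pi i\kappa y_i^2}h(y_i)\,dy,
\]
with the same domain and measure as above. If $h=1$, then $|T|\leq C(n/\kappa)^{n/2}e^{CLs}$. If $h$ is as in Proposition~\ref{Gauss} (2), then $|T|\leq e^{CAn+CLs}$.
\end{lemma}

\begin{proof}
The integral is a continuous, compactly supported function of $\sigma$. Andr\'eief's identity computes its Fourier transform, which we shall see is integrable. Thus
\begin{equation}\label{Fourier}
T=e^{-\pi i(g^2+g^{-2})\sum\rho_i^2/\kappa}\,\omega^{-1}\int_\R\det K(\xi)\,\e(-\sigma\xi)\,d\xi,
\end{equation}
where
\[
K_{ij}(\xi):=\int_\Sigma\e(\lambda_{ij}y)e^{-\pi i\kappa y^2}h(y)h_{ij}(y)\,dy,\qquad\lambda_{ij}:=g\rho_i+\frac{\rho_j}g+\frac\xi\omega .
\]
Here $h_{ij}(y):=\e\big(g(\alpha_i-\rho_i)y+(\beta_j-\rho_j)y/g\big)$. On $|y|\leq2L$ it is bounded by $e^{CLs_{ij}}$, where $s_{ij}:=|\alpha_i-\rho_i|+|\beta_j-\rho_j|$. Let $M$ be a large constant, and let $L$ be large in terms of $M$.

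Suppose first that $|\xi|>Mn$. We translate $\Sigma$ by $i\omega\operatorname{sgn}\xi$, joining the old and new endpoints by segments. This gives
\[
|K_{ij}(\xi)|\leq e^{CLs_{ij}}\big(e^{Cn-2\pi|\xi|}+e^{-cnL^2}/|\xi|\big).
\]
For any prescribed $C'$, the bracket is at most $e^{-C'n}/|\xi|$ once $M$ and $L$ are large. The prefactor in \eqref{Fourier} is at most $e^{Cn^2}$. So this range contributes at most $2^{-n}e^{CLs}/M$ to $T$.

Now suppose that $|\xi|\leq Mn$. We translate $\Sigma$ by the saddle point $\lambda_{ij}/\kappa=O(M)$. The two joining segments contribute at most $|e^{\pi i\lambda_{ij}^2/\kappa}|e^{CLs_{ij}-cnL^2}$. If $h=1$ and $s_{ij}=0$, we therefore have
\begin{equation}\label{entry}
K_{ij}(\xi)=(i\kappa)^{-1/2}e^{\pi i\lambda_{ij}^2/\kappa}\big(1+O(e^{-cnL^2})\big).
\end{equation}
In the other cases we take absolute values on the new contour, using
\[
\int_\R e^{-cnv^2+A|v|}dv\leq Cn^{-1/2}e^{CA}\qquad(0\leq A\leq n).
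\]
Since $s_{ij}$ is an integer, in all cases we obtain
\[
|K_{ij}(\xi)|\leq\Theta\,\kappa^{-1/2}\,|e^{\pi i\lambda_{ij}^2/\kappa}|\,e^{CLs_{ij}},
\]
where $\Theta=1+Ce^{-cnL^2}$ if $h=1$, and $\Theta=e^{CA}$ otherwise.

The only term of $\lambda_{ij}^2$ involving both indices is $2\rho_i\rho_j$, which is real. So this bound is the product of a function of $i$ and a function of $j$. Hadamard's inequality and $\sum\rho_i=0$ now give
\[
|\det K(\xi)|\leq\Theta^n(n/\kappa)^{n/2}e^{CLs}\,\big|e^{\pi i(g^2+g^{-2})\sum\rho_i^2/\kappa}\big|\,\big|e^{\pi in\xi^2/(\kappa\omega^2)}\big| .
\]
The last factor is at most $e^{-c\xi^2}$, and the lemma follows from \eqref{Fourier}.
\end{proof}

\begin{lemma}\label{Schur}
Let $\Psi$ be a monomial of length $l$ and weight $s$ in the power sums $\sum_i\e(ky_i)$ alone. Then $V\Psi=\sum_\alpha b_\alpha\det(\e(\alpha_iy_j))$, where $\alpha\in\rho+\Z^n$, $|\alpha-\rho|_1\leq s$, and $\sum|b_\alpha|\leq l^{l/2}e^{Cs}$.
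\end{lemma}

\begin{proof}
We take each $\alpha$ strictly decreasing. It is a rearrangement of a vector within $\ell^1$-distance $s$ of $\rho$, and sorting does not increase this distance. The vector $\alpha-\rho$ is weakly decreasing, so it is determined by two partitions of size at most $s$. Hence there are at most $4^s$ terms.

By Weyl's integration formula, $\sum|b_\alpha|^2=\int\prod_{j=1}^l|\operatorname{tr}U^{k_j}|^2dU$, where $dU$ is Haar measure on $U(n)$ and the $k_j$ are the frequencies. As in the work of Diaconis and Shahshahani \cite{DS}, Frobenius' formula and the orthogonality of the characters $\chi^\lambda$ of the symmetric group give, for $k\geq1$,
\[
\int|\operatorname{tr}U^k|^{2l}dU=\sum_{\substack{\lambda\vdash kl\\ \text{at most $n$ parts}}}\chi^\lambda(k^l)^2\leq k^l\,l!.
\]
H\"older's inequality yields $\sum|b_\alpha|^2\leq l!\prod|k_j|\leq l^le^s$. We conclude by the Cauchy--Schwarz inequality.
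\end{proof}

\subsubsection{Proof of Proposition~\ref{Gauss}}
We deform the integrand with a complex parameter $g$. Replace $V(y)^2$ by $V(gy)V(y/g)$, replace $\sum\e(ky_i)$ by $\sum\e(kgy_i)$, and replace $\sum y_i\e(ky_i)$ by
\[
\frac{\sum\e(kgy_i)-\sum\e(ky_i/g)}{2\pi ik(g-1/g)} .
\]
Multiply the integral by $e^{-\pi i(g^2+g^{-2})\sum\rho_i^2/\kappa}$. The result is holomorphic for $|g-1|\leq\frac12$, and at $g=1$ it has the modulus that we wish to bound. By the maximum principle we may assume that $|g-1|=\frac12$.

Then $|g-1/g|\geq\frac12$. So the deformed monomial is a linear combination of products $\Psi_1(gy)\Psi_2(y/g)$, with coefficients of total modulus at most $1$. Here $\Psi_1$ and $\Psi_2$ are as in Lemma~\ref{Schur}, with total length $l$ and total weight $s$. Applying that lemma to both, and then Lemma~\ref{Hadamard}, proves (1) and (2).

For (3), use \eqref{Fourier} with $g=1$, $h=1$ and $\alpha=\beta=\rho$. The matrix $\big(n^{-1/2}\e(\rho_i\rho_j/n)\big)$ is unitary, and its determinant is $n^{-n/2}V(\rho/n)=i^{n(n-1)/2}$. Hence, for $|\xi|\leq Mn$, \eqref{entry} gives
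\[
\det K(\xi)=e^{-\pi in/4}\,i^{n(n-1)/2}\,e^{\pi i(n^2-1)/6}\,e^{\pi i\xi^2/\omega^2}\big(1+O(e^{-cL^2})\big).
\]
Since $\omega^{-1}\int_\R e^{\pi i\xi^2/\omega^2}d\xi=e^{\pi i/4}$, we find that $\langle1\rangle=\CS_n+O(1/M+e^{-cL^2})$. Here $M$ may be taken arbitrarily large as $L\to\infty$. \qed

\subsection{Asymptotics over the major region}

\begin{proposition}\label{Major}
Let $\varepsilon>0$. If $L$ is large, and $|\tau|$ is small in terms of $L$, then for all $N\geq2$ we have
\[
\Big|J^{\rm maj}-N\chi(w)\prod_a\CS_{N_a}\Big|\leq\varepsilon N .
\]
\end{proposition}

\subsubsection{Lemmata for Proposition~\ref{Major}}
A \emph{frame} consists of the index sets of the outliers, their positions $v_j^a$, and the centers $\gamma_a$. The constraints at the vertex $a$ read
\[
\sum_{\rm inliers}v_i^a=-\sum_{\rm outliers}\psi(v_j^a),\qquad N_a\gamma_a=w_a-\sum_{\rm outliers}\big(v_j^a-\psi(v_j^a)\big)\quad\text{in }\T .
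\]
Thus, given the outliers, there are $N_a$ choices for $\gamma_a$. A frame determines $\bar\gamma_a$, $\Delta$ and $H$. Within a frame the inliers are $\bar\gamma_a+\tau y_i^a$, where the $y_i^a$ range over a segment $\Sigma$ as above, subject only to $\sum_iy_i^a=0$.

Since centers are unique, this parametrizes the major region bijectively by the frames with $H\leq\sqrt LN$ and the variables $y$. In the coordinates $v_i^a$, with one inlier omitted at each vertex, Haar measure has density
\[
\prod_a\Big(1-\frac1{N_a}\sum_{\rm outliers}\big(1-\psi'(v_j^a)\big)\Big)\in(0,1].
\]
This depends only on the frame. Put $m:=\sum m_a$ and $X:=\sum X_j$. In the major region we have
\begin{equation}\label{sizes}
mL\leq X\leq H/L\leq N/\sqrt L,\qquad\Delta\leq L^{1/4}.
\end{equation}

\begin{lemma}\label{factor}
On each frame of the major region,
\[
(\tilde q;\tilde q)_\infty^{2r}e^{-P(0)}Z(u)=\Xi\,e^{U(y)}\prod_a\Big(V(y^a)^2\prod_{i=1}^{n_a}e^{-\pi i\kappa_a(y_i^a)^2}h_a(y_i^a)\Big),
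\]
where the following hold.

\noindent
(1) The $\kappa_a$ are real, and $\kappa_a=N_a+O(|\tau|\sqrt{NH})$.

\noindent
(2) The constant $\Xi$ satisfies $|\Xi|\leq2e^{-cNH}$. If $H=0$, then $\Xi=1+O(e^{-c/|\tau|})$.

\noindent
(3) The function $U$ is a linear combination of products of two power sums, of frequencies $k$ and $-k$, each in the variables of one vertex. For each $k$ the coefficients have total modulus at most $e^{-c|k|/|\tau|}$.

\noindent
(4) Each $h_a$ is a product of functions $\widehat G_f(u,\pm y)$, for which $\sum(1+|u/\tau|)\leq CX$. In particular, $h_a=1$ if $m=0$.
\end{lemma}

\begin{proof}
Fix a vertex $a_0$. We measure all points from $\bar\gamma_{a_0}$, lift them to $[-\frac12,\frac12]$, and divide by $\tau$ to get the $x_i^a$. An inlier is $z_a+y_i^a$ with $|z_a|\leq\Delta$, and an outlier has $|x_j|\leq2X_j$. Let $u^*$ and $x^*$ denote the configuration of the frame with $y=0$.

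The polynomial $P(x)$ depends only on the sums $S_a:=\sum_ix_i^a$, $\sum_i(x_i^a)^2$ and $\sum_i(x_i^a)^3$. The sums of cubes cancel by the first condition in \eqref{anomaly}. The coefficient of $x^2$ in $P_f$ is $\pi i(1-R_f)(\tau-\frac12)$, and that of $x^3$ is $-\pi i\tau/3$. By the second condition in \eqref{anomaly}, the coefficient of $\sum_i(x_i^a)^2$ in $P$ is therefore $-\pi i\kappa_a$, where
\[
\kappa_a:=N_a-\sum_{f:a\to b}\tau S_b+\sum_{f:b\to a}\tau S_b .
\]
The $\tau S_b$ are real and constant on the frame, and $S_b=O(N\Delta+X)=O(\sqrt{NH})$. This gives (1), together with
\[
P(x)=P(x^*)-\pi i\sum_a\kappa_a\sum_i(y_i^a)^2 .
\]

Now write $Z=e^{P(x)}\prod G_fe^{-P_f}$. By Lemma~\ref{local}, the pairs of inliers give $\prod_aV(y^a)^2$ and the exponential of
\[
U(y):=\sum_{f:a\to b}\sum_{i,j}\phi_f(z_a-z_b+y_i^a-y_j^b)+\sum_a\sum_{i,j}\phi_0(y_i^a-y_j^a).
\]
The terms $i=j$ of the last sum are taken from $(\tilde q;\tilde q)_\infty^{2r}=e^{r\phi_0(0)}$. This leaves $O(m+1)$ factors $e^{\pm\phi_0(0)}$, which we put in $\Xi$. The series in Lemma~\ref{local} give (3).

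For a pair containing an outlier, $G_fe^{-P_f}$ equals $\widehat G_f$ times the value of $e^{W_f-P_f}$ at $u^*$. The factors $\widehat G_f$ for pairs with exactly one outlier make up the $h_a$, which gives (4). Those with two outliers are constant, with product at most $e^{CNX}$. Hence
\[
\log|\Xi|\leq W(u^*)-\re P(0)+\sum_{\text{pairs of inliers}}(\re P_f-W_f)+CNX+\log2,
\]
where the sum is evaluated at $u^*$.

To estimate this sum, apply \eqref{stable} to point masses. Its left side is then a non-negative function of their positions which vanishes at the origin, so its gradient there is zero. As $B'(R/2)=\frac34(R-1)^2-\frac14$, this and \eqref{anomaly} give
\begin{equation}\label{flow}
\sum_{f:a\to b}d_b(R_f-1)^2=\sum_{f:b\to a}d_b(R_f-1)^2\qquad\text{for all }a.
\end{equation}
So the linear terms $E_fu/|\tau|$ of \eqref{PW} sum to zero over all pairs, and hence to $O(NX)$ over the pairs of inliers. The error terms of \eqref{PW} contribute $O(|\tau|N^2\Delta^2)$. By \eqref{W}, Lemma~\ref{spread} and \eqref{sizes},
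\[
\log|\Xi|\leq-cNH+C(L^{-1}+|\tau|)NH+\log2 .
\]
If $H=0$, then $x^*=0$, and only the factors $e^{\pm\phi_0(0)}$ remain. This proves (2).
\end{proof}

For a frame, let $Y$ be the result of applying the functionals $\langle\,\cdot\,\rangle$ of all the vertices, with $n=n_a$, $\kappa=\kappa_a$ and $\sigma=0$, to $e^U\prod_{a,i}h_a(y_i^a)$.

\begin{lemma}\label{frame}
For frames of the major region, the following are true.

\noindent
(1) If $m=0$, then $|Y|\leq Ce^{C|\tau|N\Delta}$. If $H=0$, then $Y=\prod_a\langle1\rangle+O(e^{-c/|\tau|})$.

\noindent
(2) If $m\geq1$, then $|Y|\leq e^{CNX}$.
\end{lemma}

\begin{proof}
Each term of $U^j$ is a product of monomials, one for each vertex, of total length $2j$. So when we expand $e^U$ and apply Proposition~\ref{Gauss}, the terms with $j\geq1$ contribute at most the bound for the constant term times
\begin{equation}\label{series}
\sum_{j\geq1}\frac{(2j)^j}{j!}\Big(\sum_{k\neq0}e^{CL|k|-c|k|/|\tau|}\Big)^j=O(e^{-c/|\tau|}).
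\end{equation}
Since $(n/\kappa)^{n/2}\leq e^{C|\kappa-n|}$, this proves (1).

For (2), we must first remove the poles of the $h_a$. Put $A:=CX$ and consider one vertex, dropping it from the notation. By Lemma~\ref{envelope}, $|h(y)|\leq e^{A(1+|y|)}$ on $\Sigma$. Moreover, there is a polynomial $p(y)=\prod_{k=1}^D(y-\zeta_k)$, with $D\leq A/L$ and $|\zeta_k|\leq3L$, such that $ph$ is holomorphic and obeys the same bound for $|y|\leq2L$. Put $Q(y):=\prod_k(\e(y)-\e(\zeta_k))$. Then $|Q/p|\leq e^{CLD}\leq e^{CA}$ on this disc.

We insert in the integrand the identity
\[
1=\sum_{\substack{\mathcal S\subset\{1,\dots,n\}\\|\mathcal S|=D}}\ \prod_{i\notin\mathcal S}\frac{Q(y_i)}{\prod_{j\in\mathcal S}(\e(y_i)-\e(y_j))}.
\]
It is the Laplace expansion of the Vandermonde determinant in the $\e(y_i)$, written in the basis $1,\e(y),\dots,\e((D-1)y),Q(y),\e(y)Q(y),\dots$. The denominators cancel against $V^2$. By symmetry all $\binom nD$ terms have the same integral, and $\binom nD/n!\leq1/(n-D)!$.

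Do this at every vertex, and freeze the variables indexed by the sets $\mathcal S$. At each vertex, the other $n-D$ variables have a prescribed sum in $\omega\R$. Their integrand has the same form as before, with $h$ replaced by
\[
h(y)Q(y)\prod_{j\in\mathcal S}\big(\e(y)-\e(y_j)\big)\e(-y-y_j)
\]
times the exponential of the $O(A/L)$ terms of $U$ that link $y$ to frozen variables. This function is holomorphic, and it is bounded by $e^{CA(1+|y|)}$ for $|y|\leq2L$.

By \eqref{sizes} we have $N\geq L^{3/2}$ and $1\leq A\leq CN/\sqrt L$. So the hypotheses of Proposition~\ref{Gauss} (2) hold for large $L$. With \eqref{series}, it bounds the integral over the unfrozen variables by $e^{CAN}$. The factors involving only frozen variables, and the volume of their domain, are at most $e^{CA^2}\leq e^{CAN}$, because $DL\leq A$. This proves (2).
\end{proof}

\subsubsection{Proof of Proposition~\ref{Major}}
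Passing from the inliers to the variables $y$ produces the factor $\tau^{r-m}$. Thus $J^{\rm maj}$ is obtained by summing and integrating
\[
\tau^{-m}\,\Xi\,Y\prod_a\frac{n_a!}{N_a!}
\]
over the frames, against the density above. Given the outliers, each $\bar\gamma_a$ runs over a coset of $N_a^{-1}\Z$. Fixing one of them and summing over the others shows that
\begin{equation}\label{centers}
\sum_{\rm centers}e^{-cN^2\Delta^2}\leq CN .
\end{equation}

Suppose that $m\geq1$. Lemmas~\ref{factor} and \ref{frame} give $|\Xi Y|\leq2e^{-cNH}$, since $X\leq H/L$. There are at most $N_a!/n_a!$ choices of the index set of the outliers at $a$. The integral over each outlier contributes
\[
|\tau|^{-1}\int_{|v|>\ell}e^{-cNv^2/|\tau|^2}dv\leq e^{-cL^2}.
\]
By \eqref{centers}, the sum over all $(m_a)\neq0$ is $O(Ne^{-cL^2})$.

Suppose next that $m=0$ and $\Delta\neq0$. Then $N\gamma_a\in(w_a+\Z)/d_a$, and so $N\Delta\geq c/|\tau|$. We have $|\Xi Y|\leq Ce^{-cN^2\Delta^2}$. By \eqref{centers}, these frames contribute $O(Ne^{-c/|\tau|^2})$.

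The remaining frames have $H=0$. They correspond to the $\gamma\in\T$ with $N_a\gamma=w_a$ for all $a$, and there are $N\chi(w)$ of these. Each has density $1$ and $\kappa_a=N_a$, and contributes $\prod_a\langle1\rangle+O(e^{-c/|\tau|})$. Proposition~\ref{Gauss} (3) completes the proof. \qed

\subsection{Proof of Theorem~\ref{Uniform}}
Given $\varepsilon>0$, choose $L$ large and then $|\tau|$ small. Propositions~\ref{Minor} and \ref{Major} show that $J$ is within $2\varepsilon N$ of $N\chi(w)\prod_a\CS_{N_a}$ for every $N\geq2$. Since $|\CS_n|=1$, the theorem follows from \eqref{IJ}. \qed

\section{Proof of Theorems~\ref{Thm1} and \ref{Thm2}}\label{Proofs}

\subsection{Proof of Theorem~\ref{Thm2}}
As $\chi(0)=\gcd_a(d_a)$, it suffices to prove stability. By connectedness and the triangle inequality, we may restrict the right side of \eqref{stable} to those $a,b$ that are joined by an arrow.

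For $0<R<1$ and $0\leq u\leq\frac12$, we have
\[
2B\big(\tfrac R2\big)-B\big(\tfrac R2+u\big)-B\big(\tfrac R2-u\big)=3(1-R)u^2-3\max\big(u-\tfrac R2,0\big)^2\geq3R(1-R)u^2 .
\]
In the vector-like case we apply this to each matched pair of arrows, and to each loop after symmetrizing in $u$ and $v$. This gives \eqref{stable}.

For the polygonal case, let $3\leq m\leq6$. We claim that if $x_1,\dots,x_m\in\T$ have sum $0$, then
\begin{equation}\label{polygon}
\sum_iB(x_i)\leq mB(1/m)-c\sum_i\|x_i-1/m\|^2 .
\end{equation}
If some $x_i$ lies in $[\frac12,1]$, then $B(x_i)\leq0$. Since $\max B=\sqrt3/36$, the sum is then at most
\[
(m-1)\frac{\sqrt3}{36}<\frac{(m-1)(m-2)}{2m^2}=mB(1/m).
\]
Otherwise all $x_i$ lie in $(0,\frac12)$, where $B''<0$. Their sum is $1$, or it is $2$ and $m\geq5$. In the latter case $B(2/m)<B(1/m)$. By concavity, $(1/m,\dots,1/m)$ is the unique maximum, and it is non-degenerate. So \eqref{polygon} follows by compactness.

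For a polygon $a_1\to\dots\to a_m\to a_1$, choose independent random points $u_i$ with laws $\mu_{a_i}$, and average \eqref{polygon} with $x_i=1/m-u_i+u_{i+1}$. Summing over the polygons with their weights gives \eqref{stable}. \qed

\subsection{Proof of Theorem~\ref{Thm1}}
We have just shown that the Klebanov--Witten theory is stable. For it, \eqref{FN} reads
\[
F_N(\tau)=\frac{\pi iN^2(1-2\tau)^3}{16\tau^2}+\frac{\pi i}3\Big(\tau+\frac1\tau\Big)-\frac{5\pi i}6 .
\]
Let $n$ and $\nu$ be related by \eqref{BH}. All estimates below are for $\nu\to\infty$, uniformly in $N$. Put
\[
\Phi(\tau):=F_N(\tau)-\pi in\big(\tau-\tfrac12\big),\qquad\Phi_0(\tau):=\frac{\pi iN^2(1-2\tau)^3}{16\tau^2}-\pi in\tau,
\]
so that $e^\Phi=e^{F_N}t^{-n}$.

We first locate the saddle point. This is the extremization of \cite{HHZ,CCMM1}. With $1/\tau=2+3\zeta$, the equation $\Phi_0'=0$ becomes $\zeta^2(\zeta+1)=-\nu(1+\nu)^2$. It has the root
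\[
\zeta=\tfrac\nu2-i\sqrt{\nu+\tfrac34\nu^2}.
\]
The critical value is $\frac{27}{16}\pi iN^2\zeta^2$, whose real part is $S_{\BH}$.

Up to an imaginary constant, $\Phi(z/\nu)-\Phi_0(z/\nu)=O(\nu)$ locally uniformly for $z\neq0$. Also $\Phi_0(z/\nu)/(N\nu)^2$ tends to $\pi i(z^{-2}-54z)/16$, which has a non-degenerate critical point at $e^{\pi i/3}/3$. Hence $\Phi$ has a critical point $\tau_*$ with
\begin{equation}\label{saddle}
\tau_*\sim\frac{e^{\pi i/3}}{3\nu},\qquad\re\Phi(\tau_*)=S_{\BH}+O(\nu),\qquad|\Phi''(\tau_*)|\asymp N^2\nu^4 .
\end{equation}

Put $y:=\im\tau_*$. For integral $n$, Cauchy's formula gives
\[
\Omega_N(n)=\frac12\int_{-\frac12+iy}^{\frac32+iy}\I_N(\tau)t^{-n}d\tau .
\]
Let $\tau'$ be $\tau$ minus the nearest integer. The major arcs are the four intervals on which $|\re(i/\tau'^2)|\geq1/(2y^2)$. Note that $y^2\re(i/\tau'^2)=\sin2\vartheta\sin^2\vartheta$, where $\vartheta=\arg\tau'$. On $(0,\frac\pi2)$ this function has a unique maximum, at $\vartheta=\frac\pi3$. The maximum is non-degenerate and equals $3\sqrt3/8$.

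On the minor arcs we follow Wright \cite{Wright}, and take the whole saving from the first term of the logarithm. Here $q=-t^2$. The gamma factors of $Z$ form $2N^2$ products, each of which, by \eqref{logGamma}, has the form
\[
\Gamma\big(\tfrac\tau2-\tfrac14+u\big)\Gamma\big(\tfrac\tau2-\tfrac14-u\big)=\exp\Big(2\sum_{k\geq1}\frac{b_k}k\cos2\pi ku\Big),\qquad b_k:=\frac{t^k-t^{3k}}{(1-q^k)^2}.
\]
The other factors in \eqref{index} are at most $e^{CN^2/y}$. For even $k$ we have $|b_k|\leq1/(2\pi ky)$. For odd $k$ we have
\[
|b_k|\leq\frac{\cosh\pi ky}{2\sinh^2\pi ky}\leq\frac1{2(\pi ky)^2}+\frac1{2\pi ky},\qquad b_1=\frac{i\cos\pi\tau}{2\sin^2\pi\tau}=\pm\frac i{2\pi^2\tau'^2}+O(1).
\]
The sum of $k^{-3}$ over odd $k\geq3$ is less than $0.052$. On the minor arcs we therefore have
\[
\log|\I_N(\tau)|\leq\frac{2N^2}{\pi^2y^2}\big(0.552+o(1)\big)\leq0.113\,\frac{N^2}{y^2}.
\]
On the other hand, $\re F_N(\tau_*)\sim\frac{3\sqrt3\pi}{128}N^2/y^2$, and this constant exceeds $0.127$. So the minor arcs contribute $O(e^{\re\Phi(\tau_*)-cN^2\nu^2})$.

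Let $\mathfrak M$ be the major arc to the right of $0$. It lies in a fixed sector \eqref{sector}, and on it
\[
\re\Phi(\tau)\leq\re\Phi(\tau_*)-cN^2\nu^4|\tau-\tau_*|^2 .
\]
Theorem~\ref{Uniform} and Laplace's method give
\[
\int_{\mathfrak M}\I_N(\tau)t^{-n}d\tau=(1+o(1))\,\mathcal M_N(n),\qquad\mathcal M_N(n):=Ne^{\Phi(\tau_*)}\sqrt{\frac{2\pi}{-\Phi''(\tau_*)}} .
\]
Translating the variables of one vertex by $\frac12$ shows that $\I_N(\tau+1)=\I_N(\tau;w)$, where $w=(N/2,0)$. If $N$ is even, then $w=0$, and the integral over $\mathfrak M+1$ is $(-1)^n$ times the one over $\mathfrak M$. If $N$ is odd, then $w=(\frac12,0)$ and $\chi(w)=0$, and this integral is $o(|\mathcal M_N(n)|)$.

The other two arcs are the images of these under $\tau\mapsto1-\bar\tau$, which conjugates $t$. We conclude that
\begin{equation}\label{coeff}
\Omega_N(n)=\epsilon\re\mathcal M_N(n)+o\big(|\mathcal M_N(n)|\big),\qquad
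\epsilon:=\begin{cases}1+(-1)^n&\text{if $N$ is even},\\ 1&\text{if $N$ is odd}.\end{cases}
\end{equation}

Finally, $\frac d{dn}\Phi(\tau_*)=\pi i(\frac12-\tau_*)$. By \eqref{saddle}, we have $\log|\mathcal M_N(n')|=S_{\BH}+O(\nu)$ throughout $n\leq n'\leq n+7\nu$. This gives the upper bound in the theorem. When $n'$ increases by $2$, the phase $\im\Phi(\tau_*)$ decreases modulo $\pi$ by $(1+o(1))\pi/(3\nu)$. Over the whole interval, the argument of $\Phi''(\tau_*)$ varies by $o(1)$. Hence some even $n'$ in the interval has $|\re\mathcal M_N(n')|\geq\frac12|\mathcal M_N(n')|$, and \eqref{coeff} gives the lower bound. \qed

\end{document}
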